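\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bfr}{{\mathfrak b}}
\newcommand{\df}{{\mathfrak d}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\sk}{{\mathfrak s}}
\newcommand{\scB}{\mathscr B}
\newcommand{\scD}{\mathscr D}
\newcommand{\scO}{\mathscr O}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Mat}{\mathrm{Mat}_{2\times 2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
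\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the mixing conjecture under GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blomer, Brumley and Khayutin, which establishes the Michel--Venkatesh mixing conjecture for Heegner points on quaternionic varieties under the generalized Riemann hypothesis and, for indefinite algebras, the Ramanujan conjecture. The hypotheses, the generality and the rate of convergence are the same as theirs. We do not use the triple product formula, the theorem of Blomer and Brumley on fractional moments, or any sieve bound. Beyond Waldspurger's formula and standard consequences of the hypotheses, the proof rests on two applications of the Cauchy--Schwarz inequality and an elementary inequality for divisor sums.
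\end{abstract}

\maketitle

\section{Introduction}

Let $d>3$ be square-free with $d\not\equiv 7\pmod 8$, and let
\[
R_d=\{x\in\Z^3: x_1^2+x_2^2+x_3^2=d\}.
\]
Duke \cite{Du} and Golubeva--Fomenko \cite{GF}, building on work of Iwaniec \cite{Iw}, proved that $d^{-1/2}R_d$ becomes uniformly distributed on the sphere $S^2$ as $d\to\infty$. Linnik \cite{Li} had reached this conclusion under a splitting condition, or under the generalized Riemann hypothesis (GRH), by exploiting an action of the class group of $E=\Q(\sqrt{-d})$. Michel and Venkatesh \cite[Conjecture 2]{MV} asked when a random point and its translate under this action become independent.

\subsection{The mixing conjecture}
Let $\Gamma$ be the subgroup of index $2$ in $\mathrm{SO}_3(\Z)$, and put $\mathcal{R}_d=\Gamma\backslash R_d$ and $\mathcal{S}^2=\Gamma\backslash S^2$. The group $\Pic(\scO_E)$ acts on $\mathcal{R}_d$ with at most two orbits \cite{EMV}. Given a class $[\sk]$, write $q$ for the least norm of an integral ideal in it. The pairs $(x,[\sk].x)$ lie on a Hecke correspondence of level $q$, so they cannot equidistribute while $q$ is bounded. This should be the only obstruction.

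\begin{conj}[Michel--Venkatesh]\label{conj}
As $q\to\infty$, the pairs $d^{-1/2}(x,[\sk].x)$, $x\in\mathcal{R}_d$, become uniformly distributed on $\mathcal{S}^2\times\mathcal{S}^2$.
\end{conj}

The purpose of this paper is to give a simpler proof of the following result of Blomer, Brumley and Khayutin \cite{BBK}.

\begin{theorem}[Main Theorem, first version]\label{thm:sphere}
GRH implies Conjecture \ref{conj}.
\end{theorem}

Their full theorem allows any quaternion algebra over $\Q$ and includes a rate of convergence. We prove it in that form; see Theorem \ref{thm:main}.

\subsection{Previous results}
Ellenberg, Michel and Venkatesh \cite{EMV} treated the range $q\leq d^{1/2-\eps}$ when a fixed prime splits in $E$. Khayutin \cite{Kh} covered all $q$, assuming that two fixed primes split and that there are no Siegel zeros. He combined the joinings theorem of Einsiedler and Lindenstrauss \cite{EL} with a sieve bound for multiplicative functions at values of polynomials in two variables.

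The proof in \cite{BBK} is analytic, and has three substantial inputs besides Waldspurger's formula. They are the Ichino--Watson formula together with new bounds for its local factors, the theorem of Blomer and Brumley \cite{BB} on fractional moments of $L$-functions, and the sieve bound of \cite{Kh}.

For joinings of two \emph{different} quaternionic varieties, Blomer, Brumley and Radziwi{\l\l} \cite{BBR} have since replaced fractional moments by mollification, under a hypothesis much weaker than GRH. Assing and Blomer \cite{AB} give an axiomatic account of this method, which we also use. A recent preprint of Kim \cite{Ki} obtains the mixing conjecture without GRH and in greater generality, relying on a recently announced zero-free half-plane for Dirichlet $L$-functions. That argument takes some fifty pages and its conclusion is qualitative, so it does not contain Theorem \ref{thm:main}.

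\section{Overview of proof}

Let $-D$ be the discriminant of $E$. By Weyl's criterion we must bound the average of $f_1(x)\overline{f_2([\sk].x)}$ over a class group orbit, for Hecke eigenforms $f_1,f_2$. We keep the division into cases of \cite{BBK}, and in each case replace the main input by a direct argument. No result of \cite{BB,BBK,BBR,Kh} is used. The classical results that we quote are collected in \S\ref{sec:background}.

\subsection{Small $q$ range}
As in \cite{EMV,BBK}, we regard the product of $f_1$ and the translate of $\overline{f_2}$ as a single function $F$ of level $q$. Its spectral expansion has about $q$ significant terms. In \cite{BBK} each coefficient is bounded by $q^{-1/2+\eps}$ by means of the triple product formula. But $F$ is bounded, so Parseval's identity gives the same bound in mean square, and this is enough. Thus no triple product has to be computed (\S\ref{sec:small}). Bounding a period by a Sobolev norm is a familiar device; see \cite{Ve}, and \cite[\S3]{Ki} for an estimate of the present kind with unspecified exponents. The point here is that it loses nothing in $q$.

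\subsection{Large $q$ range, $f_1\neq f_2$}
The small $q$ estimate evaluates the second moment of the toric periods of $f_j$, twisted by a short Dirichlet polynomial. We may therefore apply the Cauchy--Schwarz inequality with a mollifier (\S\ref{sec:off}). This idea is due to \cite{BBR}, following Radziwi{\l\l} and Soundararajan \cite{RS}, and our coefficients are those of \cite[\S1.4]{AB}. Since a loss of $(\log D)^\eps$ is acceptable, a single truncated exponential suffices.

\subsection{Large $q$ range, $f_1=f_2$}
Following \cite{BBK}, we reduce to the average of the Hecke eigenvalues $|\lambda(n)|$ over the values of a binary quadratic form. As there and in \cite{Ho}, the saving comes from an inequality of Elliott, Moreno and Shahidi \cite{EMS}. No sieve is needed to exploit it. The primes beyond $D^{1/(\eps\log\log D)}$ can be ignored at a cost of $(\log D)^{3\eps}$, and what remains of $|\lambda(n)|$ is bounded pointwise by a short divisor sum. This we average by counting points in a box (\S\ref{sec:diag}). The pointwise bound adapts the way in which Erd\H{o}s \cite{Er} and Landreau \cite{La} split an integer into blocks.

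\section{Quaternionic varieties and the main theorem}

\subsection{Quaternionic varieties and Heegner points}
We use the set-up of \cite{BBK}. Let $B$ be a quaternion algebra over $\Q$, let $d_B$ be the product of its ramified primes, and let $\bG=\mathbf{PB}^\times$. Choose a maximal order $R\subset B$ and a maximal compact torus $K_\infty<\bG(\R)$. Let $K_f=\prod_pK_p$ be the image of $\widehat R^\times$ in $\bG(\A_f)$. Groups of the form $K=K_fK_\infty$ are called \emph{almost maximal}; they are all conjugate in $\bG(\A)$. Put
\[
[\bG]=\bG(\Q)\backslash\bG(\A),\qquad Y_K=[\bG]/K .
\]
We give $[\bG]$ its invariant probability measure, whose image on $Y_K$ is denoted by $\mu$. The surface $Y_K$ is spherical if $B$ is definite and hyperbolic otherwise. It is compact unless $B=\Mat(\Q)$, when it is the modular surface. Let $\Delta\geq0$ be its Laplacian.

Let $\iota\colon E\to B$ embed an imaginary quadratic field of discriminant $-D$, and let $\bT<\bG$ be the torus with $\bT(\Q)=\iota(E^\times)/\Q^\times$. We say that $\scD=(\iota,g)$, where $g\in\bG(\A)$, is a \emph{Heegner datum of fundamental discriminant} if
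\[
g_\infty K_\infty g_\infty^{-1}=\bT(\R),\qquad \iota(E)\cap g_f\widehat Rg_f^{-1}=\iota(\scO_E).
\]
An element $s\in\bT(\A_f)$ determines a class in $\Pic(\scO_E)$. Let $\sk$ be an integral ideal of least norm in this class, and put $q=\Nr\sk$, so that $q\leq\sqrt D$. The \emph{joint Heegner period} of a function $\varphi$ on $Y_K\times Y_K$ is
\[
P^\Delta_\scD(\varphi;s)=\int_{[\bT]}\varphi(tg,tsg)\,{\rm d}t,
\]
where $[\bT]=\bT(\Q)\backslash\bT(\A)$ has volume $1$.

\subsection{The main result}
By GRH we mean the Riemann hypothesis for automorphic $L$-functions over $\Q$.

\begin{theorem}[Main Theorem, detailed version]\label{thm:main}
Assume GRH and, if $B$ is indefinite, the Ramanujan conjecture for $\mathbf{PGL}_2/\Q$. There is an absolute constant $A_0$ with the following property. Let $K,\scD,s$ be as above, and let $\varphi\in L^2_{\rm disc}(Y_K\times Y_K)$ have finite Sobolev norm $\mathcal{S}(\varphi)=\|((1+\Delta)\otimes(1+\Delta))^{A_0}\varphi\|_2$. Then for every $\eps>0$,
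\[
P^\Delta_\scD(\varphi;s)=\int_{Y_K\times Y_K}\varphi\,{\rm d}(\mu\times\mu)+O_{\eps,B}\big(\mathcal{S}(\varphi)\,\mathcal{E}_\eps(q,D)\big),
\]
where
\[
\mathcal{E}_\eps(q,D)=q^{-1/2+\eps}+\min\big(q^{1/2}D^{-1/4+\eps},\,(\log D)^{-1/18+\eps}\big).
\]
In particular, if $B$ is a division algebra, the measures $P^\Delta_\scD(\,\cdot\,;s)$ converge weakly to $\mu\times\mu$ as $q\to\infty$.
\end{theorem}

\begin{remark}
The rate in \cite[\S4]{BBK} is $q^{-1/2+\eps}+q^{1/2}D^{-1/4+\eps}$ for $q\leq D^{1/2-\eps}$ and $(\log D)^{-1/18+\eps}$ otherwise. Theorem \ref{thm:main} implies both bounds, uniformly in $K$. Some regularity of $\varphi$ is needed because the period evaluates $\varphi$ at points; the Sobolev norm is left implicit in \cite{BBK}. For the Hurwitz order in the Hamilton quaternions we have $Y_K=\mathcal{S}^2$, and each class group orbit in $d^{-1/2}\mathcal{R}_d$ comes from a Heegner datum as above \cite{EMV}. This gives Theorem \ref{thm:sphere}.
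\end{remark}

From now on the hypotheses of Theorem \ref{thm:main} are in force. The letter $A$ denotes an absolute constant and $\eps$ a small positive number; both may change from line to line. Implied constants depend at most on $B$ and $\eps$. We write $\chi_E$ for the quadratic character of $E$, $h$ for its class number, and $\tau$ for the divisor function.

\subsection{Reductions of the main theorem}

\subsubsection{Removing the translation}\label{sec:g}
Right translation by $g$ preserves the measure and commutes with $\Delta$. Replacing $K$ by $gKg^{-1}$ and $\varphi$ by its translate, we may assume that $g=e$. Dropping $\iota$ from the notation, we then have
\[
K_\infty=\bT(\R),\qquad E\cap R=\scO_E.
\]
Thus $\bT(\Z_p):=\bT(\Q_p)\cap K_p$ is the image of $\scO_{E,p}^\times$. With $\bT(\widehat\Z)=\prod_p\bT(\Z_p)$, we have $[\bT]/\bT(\widehat\Z)K_\infty=\Pic(\scO_E)$.

Call an integral ideal \emph{primitive} if no rational prime divides it; for example, $\sk$ is primitive. The primitive ideals $\nf$ parametrize $\bT(\A_f)/\bT(\widehat\Z)$. We choose representatives $t_\nf$ that are trivial at primes not dividing $\Nr\nf$. A local generator of $\nf$ lies in $R_p$ but not in $pR_p$. Hence, by the theory of elementary divisors,
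\begin{equation}\label{eq:cartan}
(t_\nf)_p\in K_p\begin{pmatrix}p^k&\\&1\end{pmatrix}K_p\qquad(p\nmid d_B,\ p^k\,\|\Nr\nf).
\end{equation}

\subsubsection{The Weyl criterion}\label{sec:weyl}
Call an irreducible subrepresentation $\sigma\subset L^2([\bG])$ \emph{cuspidal} if it is infinite-dimensional, and write $\pi$ for its Jacquet--Langlands lift to $\mathbf{PGL}_2$. If $\sigma^K\neq0$, then $\sigma^K$ is a line and $\pi$ has conductor $d_B$. Choosing a unit vector in each such line gives a set $\scB$, and $\scB\cup\{1\}$ is an orthonormal basis of $L^2_{\rm disc}(Y_K)$. By multiplicity one, distinct $f\in\scB$ have distinct lifts $\pi$.

For an eigenfunction $u$ of $1+\Delta$, let $\Lambda_u$ be its eigenvalue. We have the standard bounds
\begin{equation}\label{eq:sup}
\|f\|_\infty+\|\nabla f\|_\infty\ll\Lambda_f^A\quad(f\in\scB),\qquad \sum_{f\in\scB}\Lambda_f^{-2}\ll1.
\end{equation}
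The first follows from Sobolev's inequality (and the Fourier expansion at the cusp, if there is one), and the second from Weyl's law. For $f_1,f_2\in\scB\cup\{1\}$, put $\Lambda=\max(\Lambda_{f_1},\Lambda_{f_2})$ and
\[
P(f_1,f_2;\nf)=\int_{[\bT]}f_1(t)\overline{f_2(tt_\nf)}\,{\rm d}t.
\]
Expand $\varphi$ in the basis $f_1\otimes\overline{f_2}$. By \eqref{eq:sup} the series converges uniformly if $A_0$ is large, and Theorem \ref{thm:main} reduces to the estimate
\begin{equation}\label{eq:goal}
P(f_1,f_2;\sk)\ll\Lambda^A\mathcal{E}_\eps(q,D)\qquad\text{for }(f_1,f_2)\neq(1,1).
\end{equation}
As $\mathcal{E}_\eps(q,D)\geq D^{-1/4}$, this follows from \eqref{eq:sup} if $\Lambda>D$ or if $D$ is bounded. \emph{We assume henceforth that $\Lambda\leq D$ and that $D$ is large in terms of $B$ and $\eps$.}

For a character $\chi$ of $\Pic(\scO_E)$, let
\[
W(u,\chi)=\int_{[\bT]}u(t)\chi(t)\,{\rm d}t,\qquad W(u)=W(u,1).
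\]
Parseval's identity on the class group gives
\begin{equation}\label{eq:parseval}
P(f_1,f_2;\nf)=\sum_\chi\chi(\nf)\,W(f_1,\chi)\overline{W(f_2,\chi)}.
\end{equation}

\section{Toric periods and $L$-functions}\label{sec:background}

\subsection{Matrix coefficients}
Let $\sigma$ be cuspidal. Then $\pi$ is tempered, by hypothesis if $B$ is indefinite and by Deligne's theorem otherwise. In particular, its Hecke eigenvalues satisfy $|\lambda_\pi(n)|\leq\tau(n)$.

Suppose that $u_p\in\sigma_p$ is a $K_p$-fixed unit vector, and let $p^k\,\|\Nr\nf$ with $k\geq1$. If $p\nmid d_B$, then by \eqref{eq:cartan} and Macdonald's formula, $\langle\sigma_p(t_\nf)u_p,u_p\rangle$ equals
\begin{equation}\label{eq:macdonald}
\omega_\pi(p^k):=\frac{p^{-k/2}}{1+1/p}\Big(\lambda_\pi(p^k)-\frac{\lambda_\pi(p^{k-2})}{p}\Big),\qquad\lambda_\pi(p^{-1}):=0.
\end{equation}
If $p\mid d_B$, then $p$ does not split in $E$, so $k=1$. In this case $\sigma_p$ is a character of the group $\bG(\Q_p)/K_p$ of order $2$, and the matrix coefficient is a sign $\omega_\pi(p)=\pm1$. Extending $\omega_\pi$ multiplicatively, we obtain
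\begin{equation}\label{eq:omega}
\langle\sigma(t_\nf)f,f\rangle=\omega_\pi(\Nr\nf)\ll(\Nr\nf)^{-1/2+\eps}\qquad(f\in\scB\cap\sigma).
\end{equation}
For $p\nmid d_B$ and a unit vector $u_p$ fixed by a subgroup of index $m$ in $K_p$, the bound for tempered matrix coefficients \cite{CHH} reads
\begin{equation}\label{eq:CHH}
|\langle\sigma_p(x)u_p,u_p\rangle|\leq m\,(j+1)p^{-j/2}\qquad\text{for }x\in K_p\left(\begin{smallmatrix}p^j&\\&1\end{smallmatrix}\right)K_p,\ j\geq0.
\end{equation}

\subsection{Waldspurger's formula}
All $L$-functions are written without archimedean factors, and $L^{(N)}$ means that the Euler factors at $p\mid N$ are removed. Let $u=\otimes u_v\in\sigma$ be a product of unit vectors, fixed by $\bT(\widehat\Z)K_\infty$. Waldspurger's formula \cite[Proposition 7]{Wa}, \cite[Theorem 1.4]{YZZ} states that
\begin{equation}\label{eq:wald}
|W(u,\chi)|^2=\frac{c_0}{\sqrt D}\,\frac{L(1/2,\pi\times\chi)}{L(1,\chi_E)^2L(1,\Ad\pi)}\prod_p\frac{I_p}{\mathcal{L}_p}
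\end{equation}
for an absolute constant $c_0>0$, where
\[
I_p=\sum_{t\in\bT(\Q_p)/\bT(\Z_p)}\langle\sigma_p(t)u_p,u_p\rangle\chi(t),\qquad
\mathcal{L}_p=\frac{\zeta_p(2)L_p(1/2,\pi\times\chi)}{L_p(1,\chi_E)L_p(1,\Ad\pi)}.
\]
(In the measures of \cite{YZZ} the group $\bT(\widehat\Z)$ has volume $D^{-1/2}$. The archimedean integral is constant because $\bT(\R)$ fixes $u$.) By temperedness, $\mathcal{L}_p\asymp1$.

Suppose that $u_p$ is $K_p$-fixed. Then
\begin{equation}\label{eq:Ip}
I_p=1\ \text{ if $p$ is inert},\qquad I_p=1+\chi(\pf)\omega_\pi(p)\ \text{ if }(p)=\pf^2.
\end{equation}
If moreover $p\nmid d_B$, then $I_p=\mathcal{L}_p$. For $p\nmid D$ this is the usual unramified computation. For $p\mid D$ it follows from \eqref{eq:macdonald} and \eqref{eq:Ip}: with $x_\pm=1\pm\chi(\pf)\lambda_\pi(p)p^{-1/2}+1/p$, we have $L_p(1/2,\pi\times\chi)^{-1}=x_-$ and $L_p(1,\Ad\pi)^{-1}=(1-1/p)x_+x_-$, so both sides equal $x_+/(1+1/p)$.

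Finally, if $I_p\neq0$ for all $p$, then each $\sigma_v\otimes\chi_v$ has a non-zero $\bT(\Q_v)$-invariant functional. By the theorem of Tunnell and Saito \cite[Theorem 1.3]{YZZ}, the root number of $L(w,\pi\times\chi)$ is then $+1$.

\subsection{Consequences of GRH}\label{sec:GRH}
Let $L(w)=\sum a(n)n^{-w}$ be a tempered automorphic $L$-function of bounded degree, holomorphic except for a pole of order $r\geq0$ at $w=1$. Let $C(w)$ be its analytic conductor. Under GRH we have \cite[Theorems 5.15 and 5.19, Corollary 5.20]{IK}
\begin{gather}
L(w)\ll C(w)^\eps\quad(\Re w=1/2),\qquad L(w)^{-1}\ll C(w)^\eps\quad(\Re w=1),\label{eq:lindelof}\\
\sum_{p\leq x}a(p)\log p=rx+O\big(x^{1/2}\log^2(xC(0))\big).\label{eq:pnt}
\end{gather}
We also have Littlewood's bound $L(1,\chi_E)^{-1}\ll\log\log D$ \cite{Lit}, and $h\asymp\sqrt D\,L(1,\chi_E)$ by the class number formula.

We need Weyl's law in a crude uniform form: the number of $\pi$ of conductor dividing $N$, and of weight or spectral parameter at most $H\geq1$, is
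\begin{equation}\label{eq:weyllaw}
\ll (NH^2)^{1+\eps}.
\end{equation}
For holomorphic forms this follows from the dimension formula. For Maass forms it follows from the spectral large sieve \cite[Theorem 2]{DI}, applied to the first Fourier coefficient alone, and the bound $L(1,\Ad\pi)\ll(NH)^\eps$.

The two logarithmic savings come from the next lemma.

\begin{lemma}\label{lem:primes}
Let $\pi$ and $\pi_1\neq\pi_2$ be the lifts of forms $f\in\scB$ with $\Lambda_f\leq D$. For $z\geq2$,
\begin{align}
\sum_{\substack{p\leq z\\ p\text{ \rm split}}}\frac{(\lambda_{\pi_1}(p)-\lambda_{\pi_2}(p))^2}{p}&=\log\log z+O(\log\log\log D),\label{eq:primes1}\\
\sum_{p\leq z}\frac{(1+\chi_E(p))(|\lambda_\pi(p)|-1)}{p}&\leq-\frac1{18}\log\log z+O(\log\log\log D).\label{eq:primes2}
\end{align}
\end{lemma}

\begin{proof}
These representations have square-free conductor, and their twists by non-trivial quadratic characters do not. Hence none of them is such a twist of itself or of another, and $\Ad\pi$ is cuspidal \cite{GJ1}. Also $\Ad\pi\otimes\chi_E\not\simeq\Ad\pi$, as the central characters differ. By Rankin--Selberg theory, the functions
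\[
L(w,\pi_i\times\pi_j),\qquad L(w,\Ad\pi),\qquad L(w,\Ad\pi\times\Ad\pi)
\]
have $r=\delta_{ij}$, $0$, $1$ respectively, and their twists by $\chi_E$ are entire. Their coefficients at $p\nmid d_B$ are $\lambda_{\pi_i}(p)\lambda_{\pi_j}(p)$, $\lambda_\pi(p)^2-1$ and $(\lambda_\pi(p)^2-1)^2$. Estimating trivially for $p\leq(\log D)^6$, and using \eqref{eq:pnt} and partial summation for larger $p$, we find in each case that
\[
\sum_{p\leq z}\frac{(1+\chi_E(p))a(p)}{p}=r\log\log z+O(\log\log\log D).
\]
Since $\sum_{p\mid D}1/p\ll\log\log\log D$, this proves \eqref{eq:primes1}. For \eqref{eq:primes2} use the inequality
\[
y-1\leq\tfrac12(y^2-1)-\tfrac1{18}(y^2-1)^2\qquad(0\leq y\leq2)
\]
of \cite{EMS}, whose two sides differ by $\frac1{18}(y-1)^2(9-(y+1)^2)$.
\end{proof}

\section{The main estimate for small $q$}\label{sec:small}

\begin{prop}\label{prop:small}
Let $f_1,f_2\in\scB\cup\{1\}$, not both constant, and let $\nf$ be a primitive ideal of norm $N\leq D$. Then
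\[
P(f_1,f_2;\nf)=\delta_{f_1=f_2}\,\omega_{\pi_1}(N)+O\big(\Lambda^AN^{1/2}D^{-1/4+\eps}\big).
\]
\end{prop}

Put $U=K_f\cap t_\nf K_ft_\nf^{-1}$, a group which contains $\bT(\widehat\Z)$. For $p\mid d_B$ we have $U_p=K_p$, since $K_p$ is normal. For $p\nmid d_B$ and $p^k\,\|\,N$, \eqref{eq:cartan} shows that $U_p$ is $K_p$-conjugate to the Hecke congruence subgroup of level $p^k$. In particular, $[K_p:U_p]\leq2p^k$ and $[K_f:U]\ll N^{1+\eps}$. We first bound the mean square of $W$ over the spectrum of $[\bG]/UK_\infty$.

\subsection{The cuspidal periods}
For each cuspidal $\sigma$ choose an orthonormal basis of $\sigma^{UK_\infty}$ consisting of pure tensors. Let $\scB_U$ be the union of these bases.

\begin{lemma}\label{lem:cusp}
We have $\sum_{u\in\scB_U}|W(u)|^2\Lambda_u^{-2}\ll ND^{-1/2+\eps}$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:wald}, bounding the local factors as in \cite{BBK}. The quotient $I_p/\mathcal{L}_p$ is $1$ for $p\nmid Nd_B$ and $O(1)$ for $p\mid d_B$. Let $p\nmid d_B$ and $p^k\,\|\,N$ with $k\geq1$. There are at most two primitive ideals of any norm $p^j$, so \eqref{eq:cartan} and \eqref{eq:CHH} give
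\[
|I_p|\leq2\sum_{j\geq0}\min\big(1,\,2(j+1)p^{k-j/2}\big)\ll k.
\]
The product in \eqref{eq:wald} is therefore $O(N^\eps)$. The conductor of $\pi$ divides $Nd_B$, and \eqref{eq:lindelof} yields $|W(u)|^2\ll D^{-1/2+\eps}\Lambda_u^\eps$. By newform theory $\dim\sigma^{UK_\infty}\leq\tau(N)$. Hence, by \eqref{eq:weyllaw}, there are $O((NH)^{1+\eps})$ forms $u\in\scB_U$ with $\Lambda_u\leq H$. The lemma follows by summing over dyadic ranges.
\end{proof}

\subsection{The Eisenstein periods}
In this subsection $B$ is split. We may view $B$ as the algebra of $\Q$-linear endomorphisms of $E$, acting on the right, and $R$ as the endomorphism ring of a fractional ideal. Replacing $g$ by $tg$ in \S\ref{sec:g}, with $t\in\bT(\A_f)$, does not change any joint period. So we may assume that this ideal is $\scO_E=\Z\theta+\Z$, where $\Im\theta=\sqrt D/2$. In the basis $(\theta,1)$ we have $R=\Mat(\Z)$, and $x\in E$ is the matrix whose rows are the coordinates of $x\theta$ and $x$. The group $K_\infty$ is the stabilizer of the point $\theta$ of the upper half-plane.

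Let $\xi$ be a character of $\A^\times/\Q^\times\R_{>0}\simeq\widehat\Z^\times$. Let $V_\xi\subset L^2(K_f/U)$, where $K_f$ has volume $1$, consist of those $\phi$ with $\phi(\left(\begin{smallmatrix}y&x\\&1\end{smallmatrix}\right)k)=\xi(y)\phi(k)$ for $y\in\widehat\Z^\times$ and $x\in\widehat\Z$. Since $U$ contains the principal congruence subgroup of level $N$, we have $V_\xi=0$ unless the conductor of $\xi$ divides $N$. Let $\Phi$ be a union of orthonormal bases of the $V_\xi$. These spaces are mutually orthogonal, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\phi\in\Phi}|\phi(k)|^2\leq[K_f:U]\qquad(k\in K_f).
\end{equation}
Let $\bP$ be the upper triangular subgroup of $\bG$. For $\phi\in V_\xi$ define
\[
\phi_w\big(\left(\begin{smallmatrix}y&x\\&1\end{smallmatrix}\right)k\big)=(\Im\theta)^w\,\xi(y)|y|^w\phi(k_f)\qquad(y\in\A^\times,\ x\in\A,\ k\in K),
\]
and let $\Eis(\phi,w)=\sum_{\gamma\in\bP(\Q)\backslash\bG(\Q)}\phi_w(\gamma\,\cdot\,)$. The factor $(\Im\theta)^w$ gives the usual normalization, since $K_\infty$ fixes $\theta$ rather than $i$.

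\begin{lemma}\label{lem:eis}
For $\Re w=1/2$ we have $\sum_{\phi\in\Phi}|W(\Eis(\phi,w))|^2\ll ND^{-1/2+\eps}|w|^\eps$.
\end{lemma}

\begin{proof}
We unfold in the manner of Hecke; cf.\ \cite{Wi}. The group $\bT(\Q)$ acts simply transitively on $\bP(\Q)\backslash\bG(\Q)=\mathbb{P}^1(\Q)$, and it meets $\bT(\widehat\Z)K_\infty$ trivially because $D>4$. Hence for $\Re w>1$,
\[
W(\Eis(\phi,w))=\frac1h\sum_{\af\text{ primitive}}\phi_w(t_\af).
\]
The matrix of a local generator $x$ of $\af$ has primitive bottom row and determinant $\Nr x$. Therefore $t_\af=\left(\begin{smallmatrix}y&*\\&1\end{smallmatrix}\right)k_\af$ with $k_\af\in K_f$ and $|y_p|_p=|\Nr\af|_p$ for all $p$. Summing over the part of $\af$ coprime to $N$, we get
\[
W(\Eis(\phi,w))=\frac{L^{(N)}(w,\xi)L^{(N)}(w,\xi\chi_E)}{h\,L^{(N)}(2w,\xi^2)}\sum_{\bfr}\phi_w(t_\bfr),\qquad
|\phi_w(t_\bfr)|=\Big(\frac{\sqrt D}{2\Nr\bfr}\Big)^{\Re w}|\phi(k_\bfr)|,
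\]
where $\bfr$ runs over the primitive ideals dividing a power of $N$. This sum converges absolutely for $\Re w>0$, so the identity persists on $\Re w=1/2$. There the quotient of $L$-functions is $O((D|w|)^\eps)$ by \eqref{eq:lindelof}. Moreover $h\gg D^{1/2-\eps}$ and $\sum_\bfr(\Nr\bfr)^{-1/2}\leq\prod_{p\mid N}6\ll N^\eps$. The lemma now follows from \eqref{eq:bessel} and the triangle inequality in $\ell^2(\Phi)$.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:small}}
The function $F(x)=f_1(x)\overline{f_2(xt_\nf)}$ is defined on $[\bG]/UK_\infty$, and $P(f_1,f_2;\nf)=W(F)$. By \eqref{eq:omega}, $\int_{[\bG]}F$ is the stated main term. Translation by $t_\nf$ commutes with archimedean derivatives, so the product rule and \eqref{eq:sup} give $\|(1+\Delta)F\|_2\ll\Lambda^A$, uniformly in $\nf$.

Every element of $\widehat\Z^\times$ is the reduced norm of a lift of an element of $U$. Thus the only one-dimensional representation in $L^2([\bG])$ with a $U$-fixed vector is the trivial one. The spectral expansion \cite{GJ2} of $F$ converges in the norm $\|(1+\Delta)\,\cdot\,\|_2$, hence locally uniformly by Sobolev's inequality. Applying $W$ to it, we obtain
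\[
W(F)-\int_{[\bG]}F=\sum_{u\in\scB_U}\langle F,u\rangle W(u)+c_1\int_{\Re w=1/2}\,\sum_{\phi\in\Phi}\langle F,\Eis(\phi,w)\rangle W(\Eis(\phi,w))\,|{\rm d}w|.
\]
Here $c_1>0$ is absolute, and the integral over $w$ is present only for split $B$. By the Cauchy--Schwarz inequality and Parseval's identity, the square of the right-hand side is
\[
\ll\|(1+\Delta)F\|_2^2\,\bigg(\sum_{u\in\scB_U}\frac{|W(u)|^2}{\Lambda_u^2}+\int_{\Re w=1/2}\,\sum_{\phi\in\Phi}\frac{|W(\Eis(\phi,w))|^2}{(1+|w|^2)^2}\,|{\rm d}w|\bigg).
\]
This is $O(\Lambda^AND^{-1/2+\eps})$ by Lemmata \ref{lem:cusp} and \ref{lem:eis}.\qed

\section{The off-diagonal estimate}\label{sec:off}

\begin{prop}\label{prop:off}
For distinct $f_1,f_2\in\scB$ we have $P(f_1,f_2;\sk)\ll\Lambda^A(\log D)^{-1/4+\eps}$, uniformly in $\sk$.
\end{prop}

We use a well-known property of the truncated exponential $\exp_\ell(x)=\sum_{k=0}^\ell x^k/k!$.

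\begin{lemma}\label{lem:exp}
If $\ell$ is even and $x\in\R$, then $\exp_\ell(x)>0$ and $\exp_\ell(x)\exp_\ell(-x)\geq1$.
\end{lemma}

\begin{proof}
The product is even in $x$ and equals $1$ at $0$. Its derivative is $\frac{x^\ell}{\ell!}(\exp_\ell(x)-\exp_\ell(-x))$, which is non-negative for $x\geq0$. This proves the second claim. One of the two factors is clearly positive, so both are.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:off}]
Put $\ell=2\lceil(\log\log D)^2\rceil$ and $z=D^{1/(20\ell)}$. Let $p$ run over the split primes up to $z$; these do not divide $d_B$. Choose a prime $\pf$ above each $p$, and set
\[
c_p=\frac{\lambda_{\pi_1}(p)-\lambda_{\pi_2}(p)}{2\sqrt p},\qquad \Psi(\chi)=\sum_pc_p\big(\chi(\pf)+\chi(\pf)^{-1}\big)\in\R.
\]
By \eqref{eq:parseval}, Lemma \ref{lem:exp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|P(f_1,f_2;\sk)|^2\leq\Big(\sum_\chi|W(f_1,\chi)|^2\exp_\ell(-\Psi(\chi))\Big)\Big(\sum_\chi|W(f_2,\chi)|^2\exp_\ell(\Psi(\chi))\Big).
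\end{equation}

Let $\mathsf{T}_p$ be right translation by $t_\pf$ on $L^2([\bG])$, and consider the bounded self-adjoint operator $\mathsf{H}=\sum_pc_p(\mathsf{T}_p+\mathsf{T}_p^{-1})$. Expand $\exp_\ell(\pm\Psi(\chi))$ as a Laurent polynomial in the $\chi(\pf)$. Since $\sum_p2|c_p|\leq z$, the absolute values of its coefficients add up to $O(z^\ell)=O(D^{1/20})$. Each monomial $\prod\chi(\pf)^{k_p}$ equals $\chi(\nf)$, where $\nf$ is the primitive ideal corresponding to $\prod t_\pf^{k_p}$, and $\Nr\nf=\prod p^{|k_p|}\leq D^{1/20}$. By \eqref{eq:parseval}, \eqref{eq:omega} and Proposition \ref{prop:small},
\[
\sum_\chi|W(f_j,\chi)|^2\chi(\nf)=\Big\langle\prod_p\mathsf{T}_p^{k_p}f_j,f_j\Big\rangle+O(\Lambda^AD^{-1/5}).
\]
Summing over the monomials gives
\begin{equation}\label{eq:model}
\sum_\chi|W(f_j,\chi)|^2\exp_\ell(\pm\Psi(\chi))=\langle\exp_\ell(\pm\mathsf{H})f_j,f_j\rangle+O(\Lambda^AD^{-1/10}).
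\end{equation}

Let $m_j(v)=\langle e^{v\mathsf{H}}f_j,f_j\rangle$ for $-2\leq v\leq2$. As $f_j$ is a pure tensor, this is a product over $p$. Using Taylor's formula, $|c_p|\leq2/\sqrt p$ and \eqref{eq:macdonald}, we find that
\begin{equation}\label{eq:mgf}
\begin{split}
m_j(v)&=\prod_p\Big(1+2vc_p\,\omega_{\pi_j}(p)+v^2c_p^2\big(1+\omega_{\pi_j}(p^2)\big)+O(p^{-3/2})\Big)\\
&\ll\exp\sum_p\Big(\frac{2vc_p\lambda_{\pi_j}(p)}{\sqrt p}+v^2c_p^2\Big).
\end{split}
\end{equation}
In particular $m_j(v)\ll(\log D)^A$. For real $x$ we have $|e^x-\exp_\ell(x)|\leq2^{-\ell}(e^{2x}+e^{-2x})$. By the spectral theorem, the right-hand side of \eqref{eq:model} is therefore
\[
m_j(\pm1)+O\big(2^{-\ell}(\log D)^A+\Lambda^AD^{-1/10}\big).
\]
Since $2^{\ell}$ exceeds every fixed power of $\log D$, we deduce from \eqref{eq:CS} and \eqref{eq:mgf} that
\[
|P(f_1,f_2;\sk)|^2\ll m_1(-1)\,m_2(1)+\frac{\Lambda^A}{\log D}\ll\exp\Big(-2\sum_pc_p^2\Big)+\frac{\Lambda^A}{\log D}.
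\]
Finally, $2\sum_pc_p^2=\frac12\log\log D+O(\log\log\log D)$ by \eqref{eq:primes1}.
\end{proof}

\section{The diagonal estimate}\label{sec:diag}

\begin{prop}\label{prop:diag}
If $f\in\scB$ and $q\geq D^{9/20}$, then $P(f,f;\sk)\ll\Lambda^A(\log D)^{-1/18+\eps}$.
\end{prop}

Let $\pi$ be the lift of $f$ and write $\lambda=\lambda_\pi$. For a reduced form $Q(x,y)=ax^2+bxy+cy^2$ of discriminant $-D$, put
\[
S(X,Q)=\sum_{0<Q(x,y)\leq X}|\lambda(Q(x,y))|.
\]
Since $|b|\leq a\leq c$, we have
\begin{equation}\label{eq:reduced}
\tfrac12(ax^2+cy^2)\leq Q(x,y)\leq\tfrac32(ax^2+cy^2),\qquad ac\asymp D.
\end{equation}

\subsection{Reduction to a sum of Hecke eigenvalues}
This step follows \cite{BBK}.

\begin{lemma}\label{lem:afe}
There is a reduced form $Q$ of discriminant $-D$, with $a\geq q/d_B$, such that
\[
P(f,f;\sk)\ll\Lambda^A\log\log D\sum_{X=1,2,4,\ldots}\frac{S(X,Q)}{XD^{-1/2}}\,\min\Big(\Big(\frac XD\Big)^{1/4},\Big(\frac DX\Big)^{1/2}\Big).
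\]
\end{lemma}

\begin{proof}
Call $\chi$ \emph{admissible} if $\chi(\pf)=\omega_\pi(p)$ for all $\pf\mid p\mid(D,d_B)$. By \eqref{eq:wald} and \eqref{eq:Ip}, $W(f,\chi)=0$ for all other $\chi$. Admissible characters have the same local components at $p\mid d_B$, and for them every $I_p$ is non-zero. Hence $L(w,\pi\times\chi)$ has root number $+1$, and
\[
|W(f,\chi)|^2=\frac\kappa h\,L(1/2,\pi\times\chi),\qquad\kappa\ll\frac1{L(1,\chi_E)L(1,\Ad\pi)}\ll\Lambda\log\log D,
\]
where $\kappa$ does not depend on $\chi$. The entire self-dual $L$-function
\[
L(w,\pi\times\chi)=L^{(d_B)}(2w,\chi_E)\sum_{\af\subset\scO_E}\frac{\lambda(\Nr\af)\chi(\af)}{(\Nr\af)^{w}}
\]
has conductor $C=(Dd_B)^2/(D,d_B)\asymp D^2$, and its gamma factor $\gamma(w)$ depends only on $\pi_\infty$. The approximate functional equation \cite[Theorem 5.3]{IK} gives
\[
L(1/2,\pi\times\chi)=2\sum_\af\frac{\lambda(\Nr\af)\chi(\af)}{(\Nr\af)^{1/2}}V(\Nr\af),
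\]
where
\[
V(y)=\frac1{2\pi i}\int_{\Re w=1}L^{(d_B)}(1+2w,\chi_E)\frac{\gamma(1/2+w)}{\gamma(1/2)}\Big(\frac{\sqrt C}{y}\Big)^we^{w^2}\frac{{\rm d}w}{w}.
\]
Stirling's formula on the lines $\Re w=1/4$ and $\Re w=1$ shows that
\[
V(y)\ll\Lambda^A\min\big((D/y)^{1/4},D/y\big).
\]

The indicator function of the admissible characters is $\prod_{p\mid(D,d_B)}\frac12(1+\omega_\pi(p)\chi(\pf))$. This is an average of terms $\pm\chi(\df)$ with $\Nr\df\mid d_B$. By \eqref{eq:parseval} and orthogonality, one of these $\df$ satisfies
\[
|P(f,f;\sk)|\leq2\kappa\sum_{\af\df\sk\text{ principal}}\frac{|\lambda(\Nr\af)|}{(\Nr\af)^{1/2}}|V(\Nr\af)|.
\]
The norms of the ideals $\af$ in this sum are the non-zero values of the reduced form $Q$ attached to their class, each ideal corresponding to a pair $\pm(x,y)$. Since $\overline{\af\df}$ lies in the class of $\sk$, all these norms are at least $q/d_B$. A dyadic decomposition completes the proof.
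\end{proof}

\subsection{A divisor inequality}
Define a multiplicative function $\beta$ by $\beta(p^k)=|\lambda(p^k)|-|\lambda(p^{k-1})|$ for $k\geq1$. Then $|\lambda(m)|=\sum_{d\mid m}\beta(d)$ and $|\beta|\leq\tau$. The following inequality takes the place of the sieve.

\begin{lemma}\label{lem:divisor}
Let $M\geq2$, and let $m\leq M^{300}$ have no prime factor larger than $M$. Then
\[
|\lambda(m)|\leq\sum_{\substack{d\mid m\\ d\leq M}}\beta(d)+\sum_{\substack{d\mid m\\ M<d\leq M^3}}\tau(d)^{600}.
\]
\end{lemma}

\begin{proof}
For $m\leq M$ this is an equality. Otherwise, gather the prime factors of $m$, with multiplicity, into blocks, closing a block as soon as its product exceeds $M$. Add any primes left over to the last closed block. This gives $m=d_1\cdots d_r$ with $M<d_i\leq M^3$ and $r\leq300$. Therefore
\[
\sum_{d\mid m,\ d>M}\beta(d)\leq\tau(m)^2\leq\prod_i\tau(d_i)^2\leq\max_i\tau(d_i)^{600}.\qedhere
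\]
\end{proof}

\subsection{Averaging over a box}

\begin{lemma}\label{lem:sum}
If $a\gg D^{9/20}$ and $D^{3/4}\leq X\leq D^2$, then $S(X,Q)\ll XD^{-1/2}(\log D)^{-1/18+\eps}$.
\end{lemma}

\begin{proof}
Let $\rho(d)$ be the proportion of pairs $(x,y)$ modulo $d$ with $d\mid Q(x,y)$. This function is multiplicative. Over $\Z_p$, the form $Q$ is equivalent to a unit multiple of the norm form of $\scO_{E,p}$. The elements with norm divisible by $p^k$ form a union of at most $k+1$ ideals, each of index at least $p^k$. For $k=1$ these are the maximal ideals. Hence
\begin{equation}\label{eq:rho}
\rho(d)\leq\frac{\tau(d)}d,\qquad\rho(p)=\frac{1+\chi_E(p)}p+O(p^{-2}).
\end{equation}

Let $\mathcal{B}$ be the set of non-zero integer points with $|x|\leq(2X/a)^{1/2}$ and $|y|\leq(2X/c)^{1/2}$. By \eqref{eq:reduced}, it contains every point counted in $S(X,Q)$, and $Q\leq6X\leq D^3$ on $\mathcal{B}$. Since $a\leq c\ll D^{11/20}$, both sides of the box have length $\gg D^{1/10}$, and $|\mathcal{B}|\asymp XD^{-1/2}$. Tiling the box by squares of side $d$, we see that for every $d\geq1$,
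\begin{equation}\label{eq:box}
\frac{\#\{(x,y)\in\mathcal{B}: d\mid Q(x,y)\}}{|\mathcal{B}|}=\rho(d)+O(dD^{-1/10}).
\end{equation}

Put $M=D^{1/100}$ and $z=D^{1/(\eps\log\log D)}\leq M$. An integer $n\leq D^3$ has at most $3\eps\log\log D$ prime factors beyond $z$, counted with multiplicity. So $|\lambda(n)|\leq(\log D)^{3\eps}|\lambda(m)|$, where $m$ is the largest divisor of $n$ composed of primes $p\leq z$. Write $\sum^*$ for a sum over integers composed of such primes. We take $n=Q(x,y)$, apply Lemma \ref{lem:divisor} to $m$, and average over $\mathcal{B}$ using \eqref{eq:box}. Completing the sum over $d\leq M$ and using \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:average}
\frac{S(X,Q)}{|\mathcal{B}|(\log D)^{3\eps}}\leq\sideset{}{^*}\sum_{d}\beta(d)\rho(d)+2\sideset{}{^*}\sum_{d>M}\frac{\tau(d)^{601}}d+O(M^7D^{-1/10}).
\end{equation}
The last term is $O(D^{-3/100})$. By \eqref{eq:rho} and \eqref{eq:primes2}, the first sum is
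\[
\prod_{p\leq z}\Big(1+\frac{(1+\chi_E(p))(|\lambda(p)|-1)}p+O(p^{-2})\Big)\ll(\log D)^{-1/18+\eps}.
\]
For the second sum we use Rankin's trick. Fix $J\geq1$ and let $\delta=J/\log z$, which is at most $1/4$ for large $D$. For $p\leq z$ we have $p^\delta=1+O_J(\log p/\log z)$, whence $\sum_{p\leq z}p^{\delta-1}=\log\log z+O_J(1)$. It follows that
\[
\sideset{}{^*}\sum_{d>M}\frac{\tau(d)^{601}}d\leq M^{-\delta}\prod_{p\leq z}\big(1+Ap^{\delta-1}\big)\ll_J(\log D)^{A-J\eps/100},
\]
where $A$ does not depend on $J$. Taking $J$ large in terms of $\eps$ makes this $O(1/\log D)$. The lemma now follows from \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
Take $Q$ as in Lemma \ref{lem:afe}, so that $a\gg D^{9/20}$. By Lemma \ref{lem:sum}, the terms with $D^{3/4}\leq X\leq D^2$ contribute $O((\log D)^{-1/18+\eps})$ to the dyadic sum. For the other terms, \eqref{eq:reduced} gives $Q(x,y)\geq\frac a2(x^2+y^2)$, so that
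\[
\frac{S(X,Q)}{XD^{-1/2}}\ll\frac{X^\eps D^{1/2}}{a}\ll X^\eps D^{1/20}.
\]
These terms therefore contribute $O(D^{1/20-1/16+\eps})$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}
We must check \eqref{eq:goal}. If one of $f_1,f_2$ is constant, then $P(f_1,f_2;\nf)$ does not depend on $\nf$. Proposition \ref{prop:small} with $\nf=\scO_E$ bounds it by $O(\Lambda^AD^{-1/4+\eps})$, which suffices.

Now let $f_1,f_2\in\scB$. Proposition \ref{prop:small} with $\nf=\sk$, together with \eqref{eq:omega}, gives
\[
P(f_1,f_2;\sk)\ll\Lambda^A\big(q^{-1/2+\eps}+q^{1/2}D^{-1/4+\eps}\big)
\]
for all $q$. If $q<D^{9/20}$, the second term in parentheses is $O(1/\log D)$, and \eqref{eq:goal} follows. If $q\geq D^{9/20}$, Propositions \ref{prop:off} and \ref{prop:diag} give in addition $P(f_1,f_2;\sk)\ll\Lambda^A(\log D)^{-1/18+\eps}$. The two bounds together prove \eqref{eq:goal}, and with it Theorem \ref{thm:main}.\qed

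\begin{thebibliography}{EMV}

\bibitem[AB]{AB} E. Assing, V. Blomer, \emph{Simultaneous equidistribution, periods and subconvexity}, arXiv:2612.28673.

\bibitem[BB]{BB} V. Blomer, F. Brumley, \emph{Simultaneous equidistribution of toric periods and fractional moments of $L$-functions}, J. Eur. Math. Soc. \textbf{26} (2024), 2745--2796.

\bibitem[BBK]{BBK} V. Blomer, F. Brumley, I. Khayutin, \emph{The mixing conjecture under GRH}, arXiv:2212.06280.

\bibitem[BBR]{BBR} V. Blomer, F. Brumley, M. Radziwi{\l\l}, \emph{Joint Linnik problems}, arXiv:2603.05609.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[DI]{DI} J.-M. Deshouillers, H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem[Du]{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

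\bibitem[EL]{EL} M. Einsiedler, E. Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. IH\'ES \textbf{129} (2019), 83--127.

\bibitem[EMV]{EMV} J. Ellenberg, Ph. Michel, A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013, 119--185.

\bibitem[EMS]{EMS} P. D. T. A. Elliott, C. J. Moreno, F. Shahidi, \emph{On the absolute value of Ramanujan's $\tau$-function}, Math. Ann. \textbf{266} (1984), 507--511.

\bibitem[Er]{Er} P. Erd\H{o}s, \emph{On the sum $\sum_{k=1}^x d(f(k))$}, J. London Math. Soc. \textbf{27} (1952), 7--15.

\bibitem[GJ1]{GJ1} S. Gelbart, H. Jacquet, \emph{A relation between automorphic representations of ${\rm GL}(2)$ and ${\rm GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem[GJ2]{GJ2} S. Gelbart, H. Jacquet, \emph{Forms of ${\rm GL}(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 213--251.

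\bibitem[GF]{GF} E. P. Golubeva, O. M. Fomenko, \emph{Asymptotic distribution of lattice points on the three-dimensional sphere}, Zap. Nauchn. Sem. LOMI \textbf{160} (1987), 54--71.

\bibitem[Ho]{Ho} R. Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. \textbf{172} (2010), 1499--1516.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[Kh]{Kh} I. Khayutin, \emph{Joint equidistribution of CM points}, Ann. of Math. \textbf{189} (2019), 145--276.

\bibitem[Ki]{Ki} K.-S. Kim, \emph{Mixing of ring class packets on quaternionic quotients}, arXiv:2612.43346.

\bibitem[La]{La} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. \textbf{21} (1989), 366--368.

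\bibitem[Li]{Li} Yu. V. Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem[Lit]{Lit} J. E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$}, Proc. London Math. Soc. \textbf{27} (1928), 358--372.

\bibitem[MV]{MV} Ph. Michel, A. Venkatesh, \emph{Equidistribution, $L$-functions and ergodic theory: on some problems of Yu.~Linnik}, Proc. ICM Madrid 2006, Vol. II, 421--457.

\bibitem[RS]{RS} M. Radziwi{\l\l}, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

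\bibitem[Wi]{Wi} F. Wielonsky, \emph{S\'eries d'Eisenstein, int\'egrales toro\"{\i}dales et une formule de Hecke}, Enseign. Math. \textbf{31} (1985), 93--135.

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang, W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies \textbf{184}, Princeton, 2013.

\end{thebibliography}

\end{document}
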